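\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\m}{\mathfrak m}
\newcommand{\bP}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\lpf}{\operatorname{lpf}}
\newcommand{\chr}{\operatorname{char}}

\title{A Smoothing Inequality for Polynomial Progressions\\ in Arbitrary Finite Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
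Let $P_1,\ldots,P_m\in\Z[y_1,\ldots,y_n]$ be independent polynomials. Bergelson and Best proved that, over a finite commutative ring $R$ whose characteristic has no small prime factor, the average of $f_0(x)f_1(x+P_1(y))\cdots f_m(x+P_m(y))$ is close to the product of the means of the $f_j$.

We prove a stronger theorem that makes no assumption on the ring. A fixed power of the average is at most the two-term correlation $\E f_j(x+Wh_1\cdots h_D)\overline{f_j(x)}$, for each $j$, where $W$ and $D$ depend only on the polynomials. Thus the average decays as a power of the conductor of the spectrum of any one function. This has the following consequences, the second for polynomials with zero constant term.
\begin{enumerate}
\item In every finite commutative ring, the average agrees with its counterpart on an explicit quotient ring, up to a power-saving error.
\item If the residue fields of $R$ have large characteristic and are not too numerous, a set without nontrivial configurations has density at most $|R/J|^{-\sigma}$, where $J$ is the nilradical. In $\F_p^k$, with $p$ large and fixed, it has density at most $2\exp(-\sigma\sqrt{\log k})$.
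\end{enumerate}
\end{abstract}

\section{Introduction}

\subsection{Counting polynomial configurations without a hypothesis on the ring}

A family $\bP=\{P_1,\ldots,P_m\}\subset\Z[y_1,\ldots,y_n]$ is \emph{independent} if $1,P_1,\ldots,P_m$ are linearly independent over $\Q$. Rings are commutative with unity, $\E$ denotes an average over a finite set, and a function is \emph{1-bounded} if its modulus is at most 1. For functions $f_0,\ldots,f_m$ on a finite ring $R$, put
\[
\Lambda_R(f_0,\ldots,f_m):=\E_{x\in R,\ y\in R^n}f_0(x)f_1(x+P_1(y))\cdots f_m(x+P_m(y)).
\]
For $n=1$ and finite fields of large characteristic, Peluse \cite{peluse} found the asymptotics of $\Lambda_R$ with a power-saving error, after work on $m=2$ in \cite{bc,pel3,dls}. Bergelson and Best extended this to rings. Write $\lpf N$ for the least prime factor of $N$.

\begin{theorem}[{\cite[Theorem 1.7]{bb}}]\label{thm:bb}
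For every independent family $\bP$ there are $C,\gamma>0$ such that, if $R$ is a finite ring with $p:=\lpf(\chr R)>C$ and $f_0,\ldots,f_m:R\to\C$ are 1-bounded, then
\[
\Big|\Lambda_R(f_0,\ldots,f_m)-\prod_{j=0}^m\E f_j\Big|\le p^{-\gamma}.
\]
\end{theorem}

This theorem says nothing about $\Z/2^k\Z$, and its error term does not improve as $k\to\infty$ in $\Z/p^k\Z$ or $\F_p^k$. That is unavoidable for the product formula, because the functions may factor through a small quotient. Our main theorem identifies, in every ring, the part of each function that matters.

Let $\cM$ be the set of maximal ideals of $R$, and let $q_\m:=|R/\m|$. The \emph{conductor} of an additive character $\chi\in\widehat R$ is
\[
\cond(\chi):=\min\Big\{\prod_{\m\in\cM}q_\m^{e_\m}\ :\ e_\m\ge0,\ \chi\text{ is trivial on the ideal }\prod_{\m\in\cM}\m^{e_\m}\Big\}.
\]
In $\Z/M\Z$ this is the order of $\chi$. In $\F_q^k$ it is $q^\ell$, where $\ell$ is the number of coordinates on which $\chi$ depends. We write $\hat f(\chi):=\E f\overline\chi$.

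\begin{theorem}\label{thm:main}
Let $\bP$ be an independent family of $m$ polynomials of degree at most $d$. There are integers $K,D\ge2$ and a number $\gamma\in(0,1]$, depending only on $m$ and $d$, and a positive integer $W=W(\bP)$, with the following property. For every finite commutative ring $R$, all 1-bounded $f_0,\ldots,f_m:R\to\C$, and every $0\le j\le m$,
\begin{align}
|\Lambda_R(f_0,\ldots,f_m)|^K&\ \le\ \E_{x,h_1,\ldots,h_D\in R}f_j(x+Wh_1\cdots h_D)\overline{f_j(x)},\label{eq:monomial}\\
|\Lambda_R(f_0,\ldots,f_m)|&\ \le\ \Bigg(\sum_{\chi\in\widehat R}\frac{|\hat f_j(\chi)|^2}{\cond(\chi^W)}\Bigg)^{\gamma}.\label{eq:sobolev}
\end{align}
\end{theorem}

The corresponding counting statement is as follows. For real $X>1$, let $\mathfrak a_X:=\prod_\m\m^{e_\m}$, where $e_\m$ is the largest integer with $q_\m^{e_\m}<X$.

\begin{theorem}\label{thm:count}
Let $\bP$, $W$ and $\gamma$ be as in Theorem~\ref{thm:main}. Let $R$ be any finite commutative ring, let $X>1$, and put $I:=W\mathfrak a_X$. For 1-bounded $f_0,\ldots,f_m:R\to\C$, let $f_j^I:R/I\to\C$ be the average of $f_j$ over each coset of $I$. Then
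\[
\big|\Lambda_R(f_0,\ldots,f_m)-\Lambda_{R/I}(f_0^I,\ldots,f_m^I)\big|\le2(m+1)X^{-\gamma}.
\]
\end{theorem}

Several comments are in order.
\begin{enumerate}
\item If $\lpf(\chr R)>W$, then $W$ is a unit. Taking $X=\min_\m q_\m\ge\lpf(\chr R)$ gives $I=R$, so the main term is $\prod_j\E f_j$. Thus Theorem~\ref{thm:bb} follows from the first level of Theorem~\ref{thm:count}.

\item The fourth remark after \cite[Theorem 1.7]{bb} asks whether large $\lpf(\chr R)$ can be weakened to large $\chr R$. Since $q_\m\in\m$, the conductor of a character is at least its order. Hence \eqref{eq:sobolev} gives $|\Lambda_R|\le(W/X)^\gamma$ in every ring, as soon as one $\hat f_j$ vanishes on all characters of order less than $X$. In this form, no condition on prime factors is needed.

\item In $\Z/M\Z$, the ideal $\mathfrak a_X$ is generated by the least common multiple of the positive integers below $X$. In $\F_p^k$ with $p\nmid W$, the right side of \eqref{eq:monomial} is the noise stability of $f_j$ at correlation $1-(1-1/p)^{D-1}$.

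\item Independence is necessary. If $\sum a_iP_i$ is constant, take $f_i=\chi^{a_i}$ and $f_0=\chi^{-\sum a_i}$ on a large prime field. The factor $W$ is needed for $\bP=\{3y\}$ in characteristic 3. The exponent in \eqref{eq:sobolev} must depend on $d$: for $\bP=\{y^d\}$, a large prime $p$, and a character $\chi$ of $\Z/p^d\Z$ of order $p^d$, one has $\Lambda_R(\overline\chi,\chi)=1/p$, so $\gamma\le1/d$.

\item The value of $\gamma$ that we obtain is very small, and we do not determine the best one. The theorems are also uninformative when $W=0$ in $R$. For fields of small characteristic, see \cite{ab}.
\end{enumerate}

The closest earlier analogues of \eqref{eq:sobolev} are the Sobolev inequality over local fields of Krause, Mirek, Peluse and Wright \cite{kmpw} and the multilinear Weyl inequality over $\Z$ of Kosz, Mirek, Peluse, Wan and Wright \cite{kmpww}. Both concern one-variable polynomials of distinct degrees. Theorem~\ref{thm:main} covers all independent families, in any number of variables, and is uniform over all finite rings. For product spaces, the general inverse theorem of Bhangale, Khot, Liu and Minzer \cite{bklm} also gives noise stability, but with iterated exponential losses, while \eqref{eq:monomial} loses only a power. Multidimensional versions of Peluse's theorem over prime fields are proved in \cite{kuca,hs}.

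\subsection{Motivation: Which rings admit a zero density theorem?}

Suppose that each $P_i$ has zero constant term. A configuration $\{x,x+P_1(y),\ldots,x+P_m(y)\}$ is \emph{nontrivial} if it has $m+1$ elements. Let $\delta_\bP(R)$ be the largest density of a subset of $R$ containing no nontrivial configuration. Question 1.6 of \cite{bb} asks for which collections of rings $\delta_\bP(R)\le|R|^{-\sigma}$ holds with a fixed $\sigma>0$. It is shown there that this holds when $\lpf(\chr R)$ is large and at least a fixed power of $|R|$.

Theorem~\ref{thm:main} lets us multiply the savings from different residue fields. Let $J$ be the nilradical of $R$, so that $|R/J|=\prod_\m q_\m$.

\begin{theorem}\label{thm:density}
Let $\bP$ be an independent family with zero constant terms. There are $C,\sigma>0$ such that every finite commutative ring $R$ with $\lpf(\chr R)>C$ satisfies the following.
\begin{enumerate}
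\item If $\sum_\m q_\m^{-\sigma}\le1$, then $\delta_\bP(R)\le|R/J|^{-\sigma}$.
\item If $R$ has $k$ maximal ideals, then $\delta_\bP(R)\le2\exp(-\sigma\sqrt{\log k})$.
\end{enumerate}
\end{theorem}

For example, part 1 gives $\delta_\bP(\Z/M\Z)\le M^{-\sigma}$ for large squarefree $M$ with $\lpf M\ge(\log M)^{1/\sigma}$. Part 2 applies to $\F_p^k$ with $p$ fixed. For $\{y,y^2,\ldots,y^m\}$ in that ring, Burgin, Fragkos, Kruzel, Lacey and Stokolosa \cite{bfkls} recently obtained a bound involving $m^{O(m)}$ iterated logarithms of $k$. They also restrict the coordinates of $y$ to a fixed set, which we do not.

A variant of Behrend's construction (Proposition~\ref{prop:behrend}) shows that $|R/J|$ is the right quantity in part 1. This gives a criterion.

\begin{cor}\label{cor:iff}
Let $(R_i)$ be finite commutative rings with nilradicals $J_i$. Suppose that $p_i:=\lpf(\chr R_i)\to\infty$ and that $R_i$ has $p_i^{o(1)}$ maximal ideals. The following are equivalent.
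\begin{enumerate}
\item For each independent $\bP$ with zero constant terms, there is $\sigma>0$ such that $\delta_\bP(R_i)\le|R_i|^{-\sigma}$ for all large $i$.
\item $\liminf_{i\to\infty}\log|R_i/J_i|/\log|R_i|>0$.
\end{enumerate}
\end{cor}

We have not been able to remove the hypothesis $\sum_\m q_\m^{-\sigma}\le1$ from part 1 of Theorem~\ref{thm:density}. In particular, we leave open whether $\delta_\bP(\F_p^k)\le p^{-\sigma k}$ holds in general for large $p$ and all $k$.

\subsection{Heuristic: Why should a single monomial control the average?}

Theorem~\ref{thm:bb} is a finitary counterpart of joint ergodicity for totally ergodic systems. For systems that are not totally ergodic, Frantzikinakis and Kra \cite{frakra} showed that averages along independent polynomials depend only on the rational Kronecker factor. That factor is detected by one monomial, since the limiting average of $e^{2\pi i\alpha h_1\cdots h_D}$ over integers $h_1,\ldots,h_D$, with $D\ge2$, is positive exactly when $\alpha$ is rational. Inequality \eqref{eq:monomial} expresses this principle in a form that makes sense in any ring.

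\subsection{Outline and discussion of the proof of Theorem~\ref{thm:main}}

We use PET induction \cite{pet} and the degree lowering method of Peluse \cite{peluse}. The arguments of \cite{peluse,bb} discard the differencing parameters for which some coefficient fails to be a unit. If $R$ has small residue fields, or many of them, almost all parameters may be of this kind.

We discard nothing. Differencing parameters are treated as indeterminates, and a coefficient $c(h)$ is recorded as the random ideal $c(h)R$. Each degree lowering step works on the cosets of the current ideal and produces a smaller one. This is analogous to passing to subprogressions in the integer argument of \cite{pp}. All that must be checked is that $c$ remains a nonzero polynomial over $\Z$, and no error terms arise.

The induction requires polynomials with parameters. A \emph{system} is a list
\[
(P_0,\ldots,P_m;\,Q_1,\ldots,Q_l),\qquad m\ge1,\quad l\ge0,
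\]
of elements of $\Z[t,y]$, where $y$ is one variable and $t$ is a finite tuple of variables. Given a ring $R$, values of $t$ in $R$, functions $f_i$ and characters $\psi_k$, put
\[
\Lambda_t:=\E_{x,y\in R}\ \prod_{i=0}^mf_i(x+P_i(t,y))\prod_{k=1}^l\psi_k(Q_k(t,y)).
\]
Subtracting one polynomial from all the $P_i$ does not change $\Lambda_t$. The system is \emph{independent} if
\[
1,\ P_1-P_0,\ \ldots,\ P_m-P_0,\ Q_1,\ \ldots,\ Q_l
\]
are linearly independent over $\Q(t)$. This condition is symmetric in $P_0,\ldots,P_m$. We call a quantity \emph{bounded} if it is bounded in terms of $m$, $l$ and the total degrees of the polynomials. For an additive subgroup $H$, write $E_Hf(x):=\E_{u\in H}f(x+u)$.

\begin{theorem}\label{thm:systems}
For each independent system and each $0\le j\le m$, there are a bounded integer $K\ge1$, a finite tuple $h$ of new variables, and a nonzero $c\in\Z[t,h]$ of bounded degree such that
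\[
|\Lambda_t|^K\le\E_h\|E_{c(t,h)R}f_j\|_2^2
\]
for every finite ring $R$, all values of $t$ in $R$, all 1-bounded $f_i$, and all characters $\psi_k$.
\end{theorem}

Here and below, each variable in an average or a probability ranges uniformly over $R$ unless stated otherwise.

\subsection{Organization of the article}

Section~\ref{sec:prelim} contains preliminaries. Sections~\ref{sec:base} and~\ref{sec:step} give the base case and the induction step of Theorem~\ref{thm:systems}. Theorems~\ref{thm:systems}, \ref{thm:main} and~\ref{thm:count} are proved in Section~\ref{sec:proof}, and the density results in Section~\ref{sec:comb}. The PET argument is postponed to Section~\ref{sec:pet}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier-analytic preliminaries}

Let $G$ be a finite abelian group and $f:G\to\C$. Put $\Delta_uf(x):=f(x+u)\overline{f(x)}$, and $\Delta_u:=\Delta_{u_1}\cdots\Delta_{u_s}$ for a tuple $u$. For subgroups $H_1,\ldots,H_s$, define
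\[
\Box_{H_1,\ldots,H_s}(f):=\E_{x\in G}\ \E_{u\in H_1\times\cdots\times H_s}\Delta_uf(x),\qquad
U_s(f;H):=\Box_{H,\ldots,H}(f),
\]
with $s$ copies of $H$. These are the $2^s$-th powers of the box and local Gowers seminorms. In particular,
\begin{equation}\label{eq:U1}
U_1(f;H)=\|E_Hf\|_2^2=\sum_{\chi|_H=1}|\hat f(\chi)|^2.
\end{equation}
We recall their standard properties.

\begin{lemma}\label{lem:box}
Let $f:G\to\C$ be 1-bounded.
\begin{enumerate}
\item $\Box_{H_1,\ldots,H_s}(f)$ lies in $[0,1]$, is symmetric in the $H_i$, and does not decrease if some $H_i$ is replaced by a subgroup.
\item $\Box_{H_1,\ldots,H_s}(f)^2\le\Box_{H_1,\ldots,H_{s+1}}(f)$ and $|\E f|^{2^s}\le\Box_{H_1,\ldots,H_s}(f)$.
\item $U_2(f;G)\le\max_\chi|\hat f(\chi)|^2$.
\item If $b_i$ is 1-bounded and $H_i$-invariant for $1\le i\le s$, then $|\E fb_1\cdots b_s|^{2^s}\le\Box_{H_1,\ldots,H_s}(f)$.
\end{enumerate}
\end{lemma}

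\begin{proof}
The operators $\Delta_{u_i}$ commute, and
\[
\Box_{H_1,\ldots,H_s}(f)=\E_{u\in H_1\times\cdots\times H_{s-1}}\|E_{H_s}\Delta_uf\|_2^2.
\]
With \eqref{eq:U1} and Cauchy--Schwarz, this gives parts 1 and 2. Part 3 follows from $U_2(f;G)=\sum|\hat f|^4$ and Parseval. For part 4, Cauchy--Schwarz gives
\[
|\E fb_1\cdots b_s|^2\le\|E_{H_s}(fb_1\cdots b_{s-1})\|_2^2=\E_{u\in H_s}\E\,\Delta_uf\prod_{i<s}\Delta_ub_i,
\]
and we induct on $s$.
\end{proof}

The next lemma is a form of the dual-difference interchange of \cite[Lemma 5.1]{peluse} and \cite{pp}.

\begin{lemma}\label{lem:interchange}
Let $F=\E_{y\in Y}F_y$, where $Y$ is a finite set and $F_y:G\to\C$. For $s\ge2$,
\[
U_s(F;H)\le\E_{u\in H^{s-2}}U_2\Big(\E_{y\in Y}\Delta_uF_y;H\Big).
\]
\end{lemma}

\begin{proof}
There is nothing to prove if $s=2$, so let $s\ge3$. For $v\in H^{s-1}$ and $\mathbf y=(y_\omega)_{\omega\in\{0,1\}^{s-1}}$, put
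\[
B_{\mathbf y,v}(x):=\prod_\omega\mathcal C^{s-1-|\omega|}F_{y_\omega}(x+\omega\cdot v),
\]
where $\mathcal C$ is complex conjugation. Then $\Delta_vF=\E_{\mathbf y}B_{\mathbf y,v}$. By convexity,
\[
U_s(F;H)\le\E_{v,\mathbf y}\|E_HB_{\mathbf y,v}\|_2^2
=\E_{u\in H}\E_{v,x}\E_{\mathbf y}\Delta_uB_{\mathbf y,v}(x)
=\E_{u\in H}U_{s-1}\Big(\E_y\Delta_uF_y;H\Big).
\]
Now iterate.
\end{proof}

\subsection{Ring-theoretic preliminaries}

For $\chi\in\widehat R$ and positive integers $W$ and $D$, orthogonality in the last variable gives
\[
w_{W,D}(\chi):=\E_{k_1,\ldots,k_D}\chi(Wk_1\cdots k_D)=\Pr\big[\chi\text{ is trivial on }Wk_1\cdots k_{D-1}R\big].
\]
This quantity does not decrease if $D$ is increased or $W$ is replaced by a multiple.

\begin{lemma}\label{lem:monomial}
Let $c\in\Z[h_1,\ldots,h_r]$ be nonzero of degree less than $D$. There is a positive integer $W$ such that, for every finite ring $R$ and every $\chi\in\widehat R$,
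\[
\Pr_h\big[\chi\text{ is trivial on }c(h)R\big]^{2^D}\le w_{W,D}(\chi).
\]
\end{lemma}

\begin{proof}
The probability equals $\E_{h,v}\chi(c(h)v)$. Let $bh^\alpha v$ be a term of $c(h)v$ of maximal degree $D'\le D$. Apply Lemma~\ref{lem:box}(2) on $R^{r+1}$, differencing $\alpha_i$ times in $h_i$ and once in $v$. Any other term has an exponent of some $h_i$ smaller than $\alpha_i$, and so disappears. The chosen term becomes $b\,\alpha_1!\cdots\alpha_r!\,k_1\cdots k_{D'}$. Take $W=|b|\,\alpha_1!\cdots\alpha_r!$.
\end{proof}

\begin{lemma}\label{lem:conductor}
For each $D\ge2$ there is $\beta\in(0,1]$ such that $w_{W,D}(\chi)\le\cond(\chi^W)^{-\beta}$ for all $R$, $\chi$ and $W$.
\end{lemma}

\begin{proof}
Let $\mathfrak b$ be the largest ideal on which $\chi^W$ is trivial. Then $w_{W,D}(\chi)\le\Pr[k_1\cdots k_D\in\mathfrak b]$. The ring $R/\mathfrak b$ is a product of local rings. For each factor, let $q$ be the size of the residue field and $\ell\ge1$ the least exponent for which the maximal ideal $\m$ satisfies $\m^\ell=0$. Then $\cond(\chi^W)\le\prod q^\ell$. It therefore suffices to show that, in one such local ring $S$,
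\begin{equation}\label{eq:local}
\Pr[k_1\cdots k_D=0]\le q^{-\beta\ell}.
\end{equation}

For $a\in S$, let $\lambda(a)$ be the least $e\ge0$ with $a\m^e=0$. Suppose $1\le j\le\lambda(a)$. The set of $k$ with $\lambda(ak)\le\lambda(a)-j$ is the annihilator of $a\m^{\lambda(a)-j}$, an ideal that does not contain $\m^{j-1}$. By Nakayama's lemma, the images of $\m^0,\m^1,\ldots,\m^j$ in the quotient by this ideal are distinct. So the ideal has index at least $q^j$.

Since $\lambda(1)=\ell$ and $\lambda(0)=0$, if $k_1\cdots k_D=0$ then one of the $D$ successive multiplications lowers $\lambda$ by at least $\lceil\ell/D\rceil$. Hence the probability in \eqref{eq:local} is at most $Dq^{-\ell/D}$. This is at most $q^{-\ell/(2D)}$ when $q^\ell\ge D^{2D}$. In the remaining case, all the $k_i$ are units with probability at least $2^{-D}$. So \eqref{eq:local} holds for any $\beta\le1/(2D)$ with $1-2^{-D}\le D^{-2D\beta}$.
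\end{proof}

\section{The base case of Theorem~\ref{thm:systems}}\label{sec:base}

We first prove a character sum estimate that constrains every coefficient of the phase.

\begin{lemma}\label{lem:weyl}
For each $d\ge1$ there is a nonzero monomial $c_d\in\Z[h]$ such that, for every finite ring $R$ and all $\chi_1,\ldots,\chi_d\in\widehat R$,
\[
\Big|\E_y\prod_{e=1}^d\chi_e(y^e)\Big|^{2^{d+1}}\le\Pr_h\big[\chi_1,\ldots,\chi_d\text{ are all trivial on }c_d(h)R\big].
\]
\end{lemma}

\begin{proof}
Put $g(y):=\prod_e\chi_e(y^e)$ and $\delta:=|\E g|$. Suppose that $1\le e\le d$ and that $\chi_{e+1},\ldots,\chi_d$ are trivial on $aR$. Take $e$ differences of $g$ along $aR$. The factors of index greater than $e$ are $aR$-invariant, and those of index less than $e$ have too small a degree, so both kinds disappear. By Lemma~\ref{lem:box}(2),
\[
\delta^{2^e}\le U_e(g;aR)=\E_k\chi_e(e!\,a^ek_1\cdots k_e)=\Pr\big[\chi_e\text{ is trivial on }a'R\big],
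\]
where $a':=e!\,a^ek_1\cdots k_{e-1}$. As $a'R\subset aR$, on this event all of $\chi_e,\ldots,\chi_d$ are trivial on $a'R$.

Start with $e=d$ and $a=1$, and repeat for $e=d-1,\ldots,1$, using fresh variables each time. The final value of $a$ is a monomial $c_d$ in these variables. The conditional probabilities multiply to at least $\delta^{2+4+\cdots+2^d}\ge\delta^{2^{d+1}}$.
\end{proof}

\begin{proposition}\label{prop:base}
Theorem~\ref{thm:systems} holds when $m=1$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $j=1$ and $P_0=0$. Let $d$ be the largest degree in $y$, and put
\[
S(\chi):=\E_y\chi(P_1(t,y))\prod_k\psi_k(Q_k(t,y)).
\]
Fourier expansion gives $\Lambda_t=\sum_\chi\hat f_0(\overline\chi)\hat f_1(\chi)S(\chi)$. By Cauchy--Schwarz, Parseval and Jensen's inequality,
\begin{equation}\label{eq:base}
|\Lambda_t|^{2^{d+1}}\le\sum_\chi|\hat f_1(\chi)|^2|S(\chi)|^{2^{d+1}}.
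\end{equation}

Let $p_e,q_{k,e}\in\Z[t]$ be the coefficients of $y^e$ in $P_1$ and $Q_k$. Then $|S(\chi)|=|\E_y\prod_{e=1}^d\chi_e(y^e)|$, where
\[
\chi_e(v):=\chi(p_e(t)v)\prod_k\psi_k(q_{k,e}(t)v).
\]
By independence and Cramer's rule, there are $b_1,\ldots,b_d\in\Z[t]$ of bounded degree with
\[
b:=\sum_{e=1}^db_ep_e\ne0,\qquad\sum_{e=1}^db_eq_{k,e}=0\quad(1\le k\le l).
\]
Thus $\chi(b(t)v)=\prod_e\chi_e(b_e(t)v)$. If all the $\chi_e$ are trivial on an ideal $I$, then $\chi$ is trivial on $b(t)I$. So Lemma~\ref{lem:weyl} gives
\[
|S(\chi)|^{2^{d+1}}\le\Pr_h\big[\chi\text{ is trivial on }b(t)c_d(h)R\big].
\]
Insert this in \eqref{eq:base} and use \eqref{eq:U1}.
\end{proof}

\section{The induction step of Theorem~\ref{thm:systems}}\label{sec:step}

\subsection{Control along a random ideal}

\begin{definition}
An index $j$ of a system is \emph{controlled at order $s$} if there are a bounded integer $K\ge1$ and a nonzero $c\in\Z[t,h]$ of bounded degree such that
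\begin{equation}\label{eq:control}
|\Lambda_t|^K\le\E_hU_s(f_j;c(t,h)R)
\end{equation}
for every finite ring $R$, all values of $t$, all 1-bounded $f_i$, and all characters $\psi_k$.
\end{definition}

By \eqref{eq:U1}, Theorem~\ref{thm:systems} says that every index of an independent system is controlled at order 1. By Lemma~\ref{lem:box}(2), control at order $s$ implies control at order $s+1$. The following proposition is proved in Section~\ref{sec:pet}.

\begin{proposition}\label{prop:pet}
Consider a system with $l=0$ in which every $P_i-P_{i'}$, $i\ne i'$, is nonconstant in $y$. Then every index is controlled at some bounded order.
\end{proposition}

\begin{cor}\label{cor:pet}
Every index of an independent system is controlled at some bounded order.
\end{cor}

\begin{proof}
Given $j$, choose $i\ne j$ and write $\psi_k(Q_k)=\psi_k(x+P_i+Q_k)\overline{\psi_k}(x+P_i)$. Absorb the last factor into $f_i$. The polynomials $P_0,\ldots,P_m,P_i+Q_1,\ldots,P_i+Q_l$ have nonconstant differences, and $f_j$ is unchanged. Apply Proposition~\ref{prop:pet}.
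\end{proof}

\subsection{Lowering the order while shrinking the ideal}

The use of a dual function to pass control from one index to another follows \cite[Lemma 4.5]{bb}, where a simplification is credited to Kuca. Here we must also allow a different frequency on each coset of the ideal, as happens for subspaces in \cite{kuca,hs}. We handle this by restricting $y$ to a coset too.

\begin{lemma}\label{lem:lower}
Let $m\ge2$, and assume Theorem~\ref{thm:systems} for $m-1$ and all $l$. If one index of an independent system $(P_0,\ldots,P_m;Q_1,\ldots,Q_l)$ is controlled at order $s\ge2$, then every other index is controlled at order $s-1$.
\end{lemma}

\begin{proof}
We may assume that the controlled index is $m$ and that $P_m=0$. Let $K$ and $c$ be as in \eqref{eq:control}. Fix $j<m$, and choose $i_0<m$ with $i_0\ne j$.

We begin by defining a shorter system. With new variables $y_0$ and $z$, associate to each $P\in\Z[t,y]$ the polynomial
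\[
\widetilde P:=\frac{P(t,y_0+c(t,h)z)-P(t,y_0)}{c(t,h)}\in\Z[t,h,y_0,z].
\]
Consider the system
\begin{equation}\label{eq:short}
(\widetilde P_0,\ldots,\widetilde P_{m-1};\ \widetilde Q_1,\ldots,\widetilde Q_l,\widetilde P_{i_0}),
\end{equation}
with variable $z$ and parameters $(t,h,y_0)$. Its degrees are bounded. The polynomials $1,P_0,\ldots,P_{m-1}$, $Q_1,\ldots,Q_l$ are linearly independent over $\Q(t)$. Since $c\ne0$, the substitution $y=y_0+cz$ is invertible over $\Q(t,h,y_0)$. Hence \eqref{eq:short} is independent. By hypothesis, its index $j$ is controlled at order 1, say with exponent $K'$ and polynomial $c'(t,h,y_0,h')$.

Now fix $R$, $t$, the $f_i$ and the $\psi_k$, and drop $t$ from the polynomials. Put
\[
F_y(x):=\prod_{i<m}f_i(x+P_i(y))\prod_k\psi_k(Q_k(y)),\qquad F:=\E_yF_y.
\]
Then $\Lambda_t=\E f_mF$, so $|\Lambda_t|^2\le\E\overline FF$. The last expression is $\Lambda_t$ with $\overline F$ in place of $f_m$. Therefore
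\begin{equation}\label{eq:dual}
|\Lambda_t|^{2K}\le\E_hU_s(F;c(h)R).
\end{equation}

Fix $h$, and write $a:=c(h)$ and $I:=aR$. For $u\in I^{s-2}$, let
\[
F^u(x):=\E_y\Delta_uF_y(x)=\E_y\prod_{i<m}\Delta_uf_i(x+P_i(y))\prod_k\psi'_k(Q_k(y)),
\]
where $\psi'_k=\psi_k$ if $s=2$ and $\psi'_k=1$ otherwise. The map $v\mapsto av$ sends the uniform measure on $R$ to that on $I$. So $U_2(F^u;I)$ is the average over $x_0$ of $U_2(v\mapsto F^u(x_0+av);R)$. Lemmas~\ref{lem:interchange} and~\ref{lem:box}(3) give
\begin{equation}\label{eq:fourier}
U_s(F;I)\le\E_{u\in I^{s-2}}\E_{x_0}\max_{\phi\in\widehat R}\Big|\E_vF^u(x_0+av)\phi(v)\Big|.
\end{equation}

Fix $u$, $x_0$ and $\phi$. In the definition of $F^u$, substitute $y=y_0+az$ and average over $y_0$ and $z$. Put
\[
g_i(v):=\Delta_uf_i(x_0+P_i(y_0)+av),\qquad\widetilde\psi_k(v):=\psi'_k(av).
\]
Since $P(y_0+az)=P(y_0)+a\widetilde P(z)$, the modulus in \eqref{eq:fourier} is at most
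\[
\E_{y_0}\Big|\E_{v,z}\phi(v)\prod_{i<m}g_i(v+\widetilde P_i(z))\prod_k\widetilde\psi_k(\widetilde Q_k(z))\Big|.
\]
Write $\phi(v)=\phi(v+\widetilde P_{i_0}(z))\,\overline\phi(\widetilde P_{i_0}(z))$, and absorb the first factor into $g_{i_0}$. The inner average is now an average for the system \eqref{eq:short}, with $g_j$ unchanged. Thus
\[
\Big|\E_vF^u(x_0+av)\phi(v)\Big|^{K'}\le\E_{y_0,h'}U_1(g_j;c'R).
\]
The right side does not depend on $\phi$, and $c'$ does not depend on $u$ or $x_0$. Moreover,
\[
\E_{x_0}U_1(g_j;c'R)=\E_{x,w}\Delta_uf_j(x+ac'w)\overline{\Delta_uf_j(x)}=U_1(\Delta_uf_j;ac'R).
\]
Insert these facts in \eqref{eq:fourier}. Jensen's inequality and Lemma~\ref{lem:box}(1) give
\[
U_s(F;I)^{K'}\le\E_{y_0,h'}\Box_{I,\ldots,I,ac'R}(f_j)\le\E_{y_0,h'}U_{s-1}(f_j;ac'R),
\]
where $I$ appears $s-2$ times. Together with \eqref{eq:dual}, this yields
\[
|\Lambda_t|^{2KK'}\le\E_{h,y_0,h'}U_{s-1}(f_j;cc'R).
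\]
The product $cc'$ is a nonzero integer polynomial of bounded degree, as required.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
We induct on $m$, starting from Proposition~\ref{prop:base}. Let $m\ge2$. By Corollary~\ref{cor:pet}, all indices are controlled at a common bounded order $s$. If $s\ge2$, Lemma~\ref{lem:lower} shows that all indices are controlled at order $s-1$. After boundedly many repetitions we reach order 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reduce to one variable by restricting to a random curve. Put $Y(t,z):=\sum_{e=0}^mt_ez^e$, where each $t_e$ is an $n$-tuple of variables. Consider the system with $l=0$ and polynomials
\[
0,\ P_1(Y(t,z)),\ \ldots,\ P_m(Y(t,z))
\]
in the variable $z$. Its total degrees are at most $d(m+1)$.

This system is independent. Indeed, choose $y^{(0)},\ldots,y^{(m)}\in\Q^n$ for which the vectors $(1,P_1(y^{(k)}),\ldots,P_m(y^{(k)}))$ are linearly independent. By interpolation, some rational $t$ satisfies $Y(t,k)=y^{(k)}$ for $0\le k\le m$. So the determinant with rows $(1,P_1(Y(t,k)),\ldots,P_m(Y(t,k)))$ is nonzero in $\Z[t]$.

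For each $z\in R$, the point $Y(t,z)$ is uniform in $R^n$ when $t$ is uniform. Hence $\Lambda_R=\E_t\Lambda_t$. Theorem~\ref{thm:systems} and \eqref{eq:U1} give
\[
|\Lambda_R|^{K_0}\le\sum_\chi|\hat f_j(\chi)|^2\Pr_{t,h}\big[\chi\text{ is trivial on }c(t,h)R\big],
\]
with $c\ne0$ and with $K_0$ and $\deg c$ bounded in terms of $m$ and $d$. By Lemma~\ref{lem:monomial} and Jensen's inequality,
\[
|\Lambda_R|^{2^DK_0}\le\sum_\chi|\hat f_j(\chi)|^2w_{W,D}(\chi)
\]
for suitable $D=D(m,d)$ and $W$. By the monotonicity of $w_{W,D}$, one choice of $W$, $D$ and $K:=2^DK_0$ serves for all $j$. The right side equals that of \eqref{eq:monomial}.

Finally, Lemma~\ref{lem:conductor} and Jensen's inequality bound the same sum by
\[
\sum_\chi|\hat f_j(\chi)|^2\cond(\chi^W)^{-\beta}\le\Big(\sum_\chi|\hat f_j(\chi)|^2\cond(\chi^W)^{-1}\Big)^\beta.
\]
This is \eqref{eq:sobolev}, with $\gamma=\beta/K$.
\end{proof}

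\begin{proof}[Proof of Theorem~\ref{thm:count}]
If $\prod_\m q_\m^{e_\m}<X$, then $\prod_\m\m^{e_\m}\supset\mathfrak a_X$. So every character $\chi$ that is nontrivial on $I=W\mathfrak a_X$ has $\cond(\chi^W)\ge X$. The function $\frac12(f_j-E_If_j)$ is 1-bounded, and its Fourier transform is supported on such characters. By \eqref{eq:sobolev}, replacing $f_j$ by $E_If_j$ changes $\Lambda_R$ by at most $2X^{-\gamma}$. Do this for $j=0,\ldots,m$ in turn, and note that $\Lambda_R(E_If_0,\ldots,E_If_m)=\Lambda_{R/I}(f_0^I,\ldots,f_m^I)$.
\end{proof}

\section{Combinatorial consequences of Theorem~\ref{thm:main}}\label{sec:comb}

Let $\bP$ be as in Theorem~\ref{thm:density}, put $P_0=0$, and abbreviate $\Lambda_R(f):=\Lambda_R(f,\ldots,f)$. Write $R=\prod_{\m\in\cM}R_\m$ as a product of local rings. For $S\subset\cM$, let $R_S:=\prod_{\m\in S}R_\m$, also viewed as an ideal of $R$, and let $q_S:=\prod_{\m\in S}q_\m$.

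Call a set \emph{free} if it contains no nontrivial configuration. A \emph{slice of $A\subset R$ over $S$} is a subset of $R_S$ obtained by fixing the coordinates outside $S$. Since $P_i(0)=0$, slices of free sets are free.

Take $C$ so large that $C\ge\max(W,4,d^2)$ and that no $P_i-P_{i'}$, $i\ne i'$, vanishes identically modulo a prime greater than $C$. Assume $\lpf(\chr R)>C$. Then $W$ is a unit, so
\begin{equation}\label{eq:support}
\cond(\chi^W)\ge q_S\quad\text{whenever $\chi$ is nontrivial on $R_\m$ for each $\m\in S$.}
\end{equation}
By the Schwartz--Zippel lemma in each residue field, $\Pr_y[P_i(y)=P_{i'}(y)]\le\prod_\m(d/q_\m)\le q_\cM^{-1/2}$. Thus a free set $A$ of density $\alpha$ satisfies
\begin{equation}\label{eq:degenerate}
\Lambda_R(1_A)\le\binom{m+1}2\alpha\,q_\cM^{-1/2}.
\end{equation}

\subsection{A power saving}

The first step below is the usual passage to a spread restriction, as in \cite{alwz}.

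\begin{proof}[Proof of Theorem~\ref{thm:density}, part 1]
Put $\sigma:=\gamma/(3(m+1))$, and suppose that a free set has density greater than $q_\cM^{-\sigma}$. Among all its slices, over all $S$, choose one that maximizes the density multiplied by $q_S^\sigma$. The maximum exceeds 1, so $S\ne\emptyset$.

Replace $R$ by $R_S$ and the set by this slice. We obtain a free set $A$ of density $\alpha>q_\cM^{-\sigma}$, and $\sum_\m q_\m^{-\sigma}\le1$ still holds. By maximality, fixing the coordinates in any $V\subset\cM$ gives density at most $\alpha q_V^\sigma$.

Let $f:=1_A/\alpha$. For $U\subset\cM$, let $f_U$ be the projection of $f$ onto the characters that are nontrivial on exactly the factors in $U$. Then $f=\sum_Uf_U$, $f_\emptyset=1$, and
\[
f_U=\sum_{V\subset U}(-1)^{|U\setminus V|}E_{R_{\cM\setminus V}}f,\qquad\|f_U\|_\infty\le2^{|U|}q_U^\sigma.
\]
Apply \eqref{eq:sobolev} and \eqref{eq:support} to the normalized functions. Since a minimum is at most a geometric mean,
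\[
|\Lambda_R(f_{U_0},\ldots,f_{U_m})|\le\min_iq_{U_i}^{-\gamma}\ \prod_{i=0}^m2^{|U_i|}q_{U_i}^\sigma\le\prod_{i=0}^m2^{|U_i|}q_{U_i}^{-2\sigma}.
\]
Now sum over all tuples other than $(\emptyset,\ldots,\emptyset)$. As $\sum_\m q_\m^{-2\sigma}\le C^{-\sigma}$, for large $C$ we get
\[
|\Lambda_R(f)-1|\le\prod_\m(1+2q_\m^{-2\sigma})^{m+1}-1\le\exp\big(2(m+1)C^{-\sigma}\big)-1\le\frac12.
\]
So $\Lambda_R(1_A)\ge\alpha^{m+1}/2$. By \eqref{eq:degenerate} and $m\sigma\le1/3$,
\[
q_\cM^{-1/3}\le\alpha^m\le m(m+1)q_\cM^{-1/2}.
\]
This is impossible when $C\ge(m(m+1))^6$, since $q_\cM>C$. Finally, the assertion remains true if $\sigma$ is decreased.
\end{proof}

\subsection{Rings with many factors}

Here we use a density increment on slices, as in \cite{bfkls}. The polynomial bound in \eqref{eq:sobolev} makes the increment multiplicative.

\begin{proof}[Proof of Theorem~\ref{thm:density}, part 2]
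Let $A$ be free of density $\alpha>0$. Put $\eta:=1/(8(m+1))$ and $\theta:=(\alpha/2)^B$, where $B=B(\bP)$ is large. We claim that if $k\ge\theta^{-2}$, then some slice over a set $S$ with $|S|\ge\theta k/2$ has density greater than $(1+\eta)\alpha$.

Suppose not. Let $S\subset\cM$ contain each element independently with probability $\theta$, and let $g$ be the expectation of $E_{R_S}1_A$. Then $0\le g\le1$ and $\E g=\alpha$. By Chebyshev's inequality, $\Pr[|S|<\theta k/2]\le4/(\theta k)\le4\theta$, which is at most $\eta\alpha$ for large $B$. Hence $g\le(1+2\eta)\alpha$ everywhere.

The positive and negative parts of $g-\alpha$ have equal means, so $\Pr[g<\alpha/2]\le4\eta$. Each $x+P_i(y)$ is uniformly distributed, and the union bound gives
\[
\Lambda_R(g)\ge\tfrac12(\alpha/2)^{m+1}.
\]

If $\chi$ is nontrivial on exactly $\ell$ factors, then $\hat g(\chi)=(1-\theta)^\ell\,\widehat{1_A}(\chi)$. Also $(1-(1-\theta)^\ell)^2\le\theta\ell\le\theta\cond(\chi^W)$, by \eqref{eq:support}. Applying \eqref{eq:sobolev} to the 1-bounded function $1_A-g$ at each index in turn, we find
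\[
|\Lambda_R(1_A)-\Lambda_R(g)|\le(m+1)\theta^\gamma.
\]
For large $B$ this gives $\Lambda_R(1_A)\ge\frac14(\alpha/2)^{m+1}$. But $q_\cM^{-1/2}\le2^{-k}\le\theta^2$, so this contradicts \eqref{eq:degenerate} when $B$ is large. The claim follows.

Iterate the claim. The density increases by a factor $1+\eta$ each time, so there are at most $L:=\log(1/\alpha)/\log(1+\eta)$ steps. With $\theta$ denoting its initial value, each step multiplies the number of factors by at least $\theta/2\ge\theta^2$. The process can stop only when fewer than $\theta^{-2}$ factors remain. Therefore $k\le\theta^{-2(L+1)}$, that is, $\log k=O_\bP(\log^2(2/\alpha))$.
\end{proof}

\subsection{The nilradical gives no power saving}

Behrend's construction \cite{behrend} provides an absolute constant $C_0$ such that, for every odd $r\ge3$, the group $\Z/r\Z$ has a subset of size at least $r\exp(-C_0\sqrt{\log r})$ containing no triple $b,b+u,b+2u$ with $u\ne0$.

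\begin{proposition}\label{prop:behrend}
Let $\bP=\{y,2y+y^2\}$ and suppose that $p:=\lpf(\chr R)\ge3$. Then
\[
\delta_\bP(R)\ge|R/J|^{-1}|J|^{-C_0/\sqrt{\log p}}.
\]
\end{proposition}

\begin{proof}
For $i\ge0$, the group $G_i:=J^{2^i}/J^{2^{i+1}}$ is a product of cyclic groups of odd order at least $p$. A product of Behrend sets gives $B_i\subset G_i$ with no such triple and with $|B_i|\ge|G_i|^{1-C_0/\sqrt{\log p}}$. Choose one representative in $J^{2^i}$ for each element of $B_i$. Let $A\subset J$ consist of all sums $\sum_ib_i$ of one representative for each $i$; the sums are finite since $J$ is nilpotent.

Two such sums that are congruent modulo $J^{2^i}$ have the same $b_0,\ldots,b_{i-1}$. In particular, $|A|=\prod_i|B_i|\ge|J|^{1-C_0/\sqrt{\log p}}$.

Suppose that $x,x+y,x+2y+y^2\in A$ with $y\ne0$. Then $y\in J^{2^i}\setminus J^{2^{i+1}}$ for some $i$, and $y^2\in J^{2^{i+1}}$. The three points have the same $b_0,\ldots,b_{i-1}$. Their terms $b_i$ form a progression in $B_i$ whose difference is the nonzero class of $y$, a contradiction.
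\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
For each fixed $\sigma>0$, the hypotheses give $\sum_\m q_\m^{-\sigma}\le1$ in $R_i$ for all large $i$. So statement 2 implies statement 1, by Theorem~\ref{thm:density}. If statement 2 fails, Proposition~\ref{prop:behrend} gives $\delta_\bP(R_i)\ge|R_i|^{-o(1)}$ along a subsequence, for the independent family $\{y,2y+y^2\}$.
\end{proof}

\section{A PET induction argument}\label{sec:pet}

It remains to prove Proposition~\ref{prop:pet}. We run the scheme of \cite{pet} over the integral domain $\Z[t]$, so the sequence of steps does not depend on $R$ or on the functions. In this section, degrees and leading coefficients refer to $y$, unless the degree is called total.

\begin{proof}[Proof of Proposition~\ref{prop:pet}]
Relabel so that the index to be controlled is $m$ and so that $d:=\deg(P_m-P_0)$ is the largest of the degrees of $P_m-P_i$. Subtract $P_0$ from every polynomial. Then $P_0=0$ and $1\le\deg P_i\le d=\deg P_m$ for $i\ge1$.

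The \emph{type} of the system is the sequence $(w_1,w_2,\ldots)$, where $w_e$ is the number of distinct leading coefficients among the $P_i$ of degree $e$. Compare two types at the last entry where they differ. This is a well-ordering, and we induct on it.

\smallskip
\emph{The linear case.} Suppose $d=1$, and let $a_i\in\Z[t]$ be the coefficient of $y$ in $P_i$. The $a_i$ are distinct. Put
\[
c:=\prod_{i<m}(a_m-a_i)\ne0,\qquad c_i:=c/(a_m-a_i)\in\Z[t].
\]
Replace $(x,y)$ by $(x-\sum_{k<m}a_kc_kz_k,\ y+\sum_{k<m}c_kz_k)$ and average over $z\in R^m$. The argument of $f_i$ becomes
\[
x+P_i(y)+\sum_{k<m}(a_i-a_k)c_kz_k.
\]
For $i<m$ this does not involve $z_i$, and for $i=m$ it equals $x+P_m(y)+c\sum_kz_k$. For fixed $x$ and $y$, apply Lemma~\ref{lem:box}(4) on $R^m$ with the coordinate subgroups. Averaging over $x$ and $y$ gives $|\Lambda_t|^{2^m}\le U_m(f_m;c(t)R)$.

\smallskip
\emph{The differencing step.} Suppose $d\ge2$. By Cauchy--Schwarz,
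\begin{equation}\label{eq:vdc}
|\Lambda_t|^2\le\E_h\E_{x,y}\prod_{i=1}^mf_i(x+P_i(y))\overline{f_i(x+P_i(y+h))}.
\end{equation}
If $P_i$ is linear, with leading coefficient $a_i$, its two factors combine into the 1-bounded function $f_i(\cdot)\overline{f_i(\cdot+a_ih)}$ evaluated at $x+P_i(y)$. So for fixed $h$, the inner average belongs to the system with parameters $(t,h)$ and polynomials
\[
P_i(y)\quad(1\le i\le m),\qquad P_i(y+h)\quad(\deg P_i\ge2).
\]
The function attached to $P_m(y)$ is still $f_m$.

The new polynomials have nonconstant differences. For two coming from different indices, this is seen by setting $h=0$. If $P_i$ has leading term $ay^e$ with $e\ge2$, then $P_i(y+h)-P_i(y)$ has leading term $eahy^{e-1}\ne0$.

We next normalize the new system so that its type is smaller. If $P_1,\ldots,P_m$ all have the same leading term, then all new differences have degree less than $d$, and any normalization as in the first paragraph works.

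Otherwise, among $P_1,\ldots,P_m$ choose $P_b$ of least degree $e$, subject to its leading term being different from that of $P_m$. Then $e$ is the least degree of any of $P_1,\ldots,P_m$, and $\deg(P_m-P_b)=d$. So we may use $P_b$ as the new $P_0$. The polynomials $P_i(y)$ and $P_i(y+h)$ have the same leading term. Subtracting $P_b$ therefore leaves $w_{e'}$ unchanged for $e'>e$ and lowers $w_e$ by one. Again the type is smaller.

By induction, the $K$-th power of the modulus of the inner average in \eqref{eq:vdc} is at most $\E_{h'}U_s(f_m;c(t,h,h')R)$ for some $K$, some $s$ and some nonzero $c$. Jensen's inequality gives
\[
|\Lambda_t|^{2K}\le\E_{h,h'}U_s(f_m;c(t,h,h')R).
\]

\smallskip
\emph{Boundedness.} Each step lowers the type, at most doubles the number of polynomials, and does not raise total degrees. Only finitely many types are possible for a given number of polynomials and a given degree. By induction on the type, the number of steps is therefore bounded. Hence so are $K$, $s$ and the total degree of $c$.
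\end{proof}

\end{document}
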